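\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Saturated simple and $k$-simple topological graphs\\ with fewer edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A topological graph is \emph{$k$-simple} if no two of its edges share more than $k$ points, and \emph{saturated} if every additional edge destroys this property. We construct saturated simple (that is, $1$-simple) graphs with $n$ vertices and at most $4n-10$ edges, improving the bound $7n$ of Hajnal, Igamberdiev, Rote, and Schulz. Their bound $14.5n$ for $k=2$ is reduced to $2.5n+O(1)$. The same bound holds for every fixed even $k$, and we also improve the bounds for all odd $k$. Finally, we prove that a saturated simple graph with at least five vertices has minimum degree at least four. This is best possible, and it raises the lower bound on the number of edges from $1.5n$ to $2n$.
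\end{abstract}

\section{Introduction}

A \emph{topological graph} is a graph without loops or parallel edges, drawn in the plane with points as vertices and simple arcs as edges. Edges avoid all vertices except their own endpoints. Two edges meet only in a common endpoint or in finitely many proper crossings, and, as usual, no three edges pass through the same crossing. The graph is \emph{$k$-simple} if any two edges have at most $k$ common points, and \emph{simple} if this holds for $k=1$. It is \emph{saturated} if no two non-adjacent vertices can be joined without losing $k$-simplicity. Let $s_k(n)$ be the smallest number of edges of a saturated $k$-simple graph with $n$ vertices.

The study of smallest saturated graphs goes back to Erd\H os, Hajnal, and Moon~\cite{ehm}. For drawings, Eggleton~\cite{e} and later Kyn\v cl~\cite{k} noticed that two paths of length two can be drawn so that their middle vertices cannot be joined; see~\cite{ks}. Deciding whether a given edge can be added is NP-hard~\cite{akp}. Kyn\v cl, Pach, Radoi\v ci\'c, and T\'oth~\cite{kprt} proved that $s_k(n)$ is linear in $n$, with the lower bounds $s_1(n)\ge1.5n$ and $s_k(n)\ge n$. Hajnal, Igamberdiev, Rote, and Schulz~\cite{hirs} improved the upper bounds for $k=1$ and $k=2$. To our knowledge, Table~\ref{tab} shows the best upper bounds known before this work.

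\begin{table}[b]
\centering
\begin{tabular}{l|c|c|c|c|c|c|c|c|c}
$k$&1&2&3&4&5&6, 8, 10&7&odd $\ge9$&even $\ge12$\\\hline
old \cite{hirs,kprt}&7&14.5&14.5&13.5&13&9.5&10&7&7\\
new&\bf4&\bf5/2&\bf7/2&\bf5/2&\bf8/3&\bf5/2&\bf8/3&\bf8/3&\bf5/2
\end{tabular}
\caption{The coefficient of $n$ in the upper bounds on $s_k(n)$.}
\label{tab}
\end{table}

\paragraph{Our contribution.}
We show that
\[
2n\le s_1(n)\le 4n-10\qquad(n\ge5).
\]
The upper bound is proved in Sect.~\ref{sec:simple}. In Sect.~\ref{sec:k} we improve the coefficient for every $k\ge2$, at the price of an additive constant that is exponential in $k$. For $k\notin\{1,3\}$ and large $n$, our graphs have fewer edges than a planar triangulation. The lower bound follows from a study of local saturation in Sect.~\ref{sec:local}. The smallest possible degree in a saturated simple graph was known to be three or four~\cite{hirs,kprt}, and we show that it is four. The three sections are independent. We do not determine $s_k(n)$ asymptotically for any $k$.

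Several tools come from earlier work. Drawing on a cylinder, counting crossings with spirals, and forcing blocks are from~\cite{kprt}. Like~\cite{hirs}, we draw a periodic graph in which few pairs of vertices can be joined, and then saturate it arbitrarily.

\paragraph{Terminology.}
A curve between two non-adjacent vertices is \emph{admissible} if it can be added as an edge. Such a curve crosses every edge at most $k$ times, and every edge incident to one of its ends at most $k-1$ times. Two vertices are \emph{potential neighbors} if they are adjacent or connected by an admissible curve. We write $e[p,q]$ for the part of an edge $e$ between $p$ and $q$.

Our constructions live on the cylinder $\mathbb R\times(\mathbb R/\mathbb Z)$, which is homeomorphic to the plane with one point removed. The coordinate $t$ runs from left to right, and the \emph{height} $\theta$ is taken modulo~$1$. Segments are specified in the universal cover. A \emph{barrier} is a closed curve, composed of arcs of edges, that separates two given vertices. An admissible curve between these vertices crosses every barrier, and barriers without a common arc account for different crossings.

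\section{Saturated simple topological graphs with few edges}
\label{sec:simple}

We define a graph $G$ with the vertices $H=(-1,-\frac12)$ and $v_i=(i,0)$ for $1\le i\le n-1$. Choose numbers $0.4<\eta_1<\dots<\eta_{n-1}<0.6$. The edges are the following polygonal lines, whenever both endpoints exist:
\begin{align*}
d_i=v_iv_{i+2}:&\quad (i,0),\ (i+1,\,0.2),\ (i+2,\,1);\\
e_i=v_iv_{i+3}:&\quad (i,0),\ (i+1,\,-0.1),\ (i+2,\,0.1),\ (i+3,\,1);\\
h_j=Hv_j:&\quad H,\ (0,-\eta_j),\ (j-1,-\eta_j),\ (j,0).
\end{align*}

\begin{theorem}\label{thm:simple}
For $n\ge5$ we have $s_1(n)\le4n-10$.
\end{theorem}

We first list the crossings of $G$, and then determine which vertices can still be joined.

\begin{lemma}\label{lem:Gsimple}
The following pairs of edges cross exactly once: $e_i$ with each of $e_{i+1}$, $e_{i+2}$, $h_{i+1}$, and $h_l$ for $l\ge i+4$; and $d_i$ with each of $e_{i+1}$ and $h_l$ for $l\ge i+3$. There are no other crossings. In particular, $G$ is simple.
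\end{lemma}

\begin{proof}
There are no crossings for $t\le0$. Between $t=j-1$ and $t=j$, the edges are straight segments with the following heights, where $l>j$.
\[
\begin{array}{c|ccccccc}
&e_{j-3}&d_{j-2}&h_l&h_j&e_{j-2}&e_{j-1}&d_{j-1}\\\hline
t=j-1&-0.9&-0.8&-\eta_l&-\eta_j&-0.1&0&0\\
t=j&0&0&-\eta_l&0&0.1&-0.1&0.2
\end{array}
\]
In each row the heights differ by less than $1$. Hence two segments cross, once, exactly when the two rows order them oppositely. This happens for $e_{j-3}$ and $d_{j-2}$ with $h_l$, and for $e_{j-1}$ with $e_{j-3}$, $d_{j-2}$, $h_j$, and $e_{j-2}$. These are the listed pairs, and none of them has a common endpoint.
\end{proof}

\begin{lemma}\label{lem:Gblocked}
If $j\ge i+4$, then $v_i$ and $v_j$ are not potential neighbors.
\end{lemma}

\begin{proof}
An admissible curve $\gamma$ from $v_i$ to $v_j$ cannot cross $d_i$, $e_i$, or $h_j$. Consider the crossings
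\[
P=e_i\cap e_{i+1},\qquad Q=d_i\cap e_{i+1},\qquad R=d_i\cap h_j,\qquad S=e_i\cap h_j .
\]
All four lie in the range $i+1<t<i+3$. The point $P$ has $t=i+\frac43$, and $Q$ has $t=i+\frac{17}9$. The closed curve
\[
e_{i+1}[P,Q]\ \cup\ d_i[Q,R]\ \cup\ h_j[R,S]\ \cup\ e_i[S,P]
\]
winds once around the cylinder, so it is a barrier between $v_i$ and $v_j$. Thus $\gamma$ crosses $e_{i+1}[P,Q]$. For $j=i+4$ this is already a contradiction, since $e_{i+1}$ ends in $v_j$. (This is the obstruction of Eggleton and Kyn\v cl.)

For $j\ge i+5$, the edge $e_{i+1}$ crosses $h_j$ in a point $T$ with $i+3<t<i+4$. The closed curve
\[
e_{i+1}[Q,T]\ \cup\ h_j[T,R]\ \cup\ d_i[R,Q]
\]
also winds once around the cylinder and is a barrier. So $\gamma$ crosses $e_{i+1}[Q,T]$ as well. Since $P,Q,T$ lie in this order on $e_{i+1}$, this edge is crossed twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
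Add edges to $G$ until it is saturated. By Lemma~\ref{lem:Gblocked}, every edge is incident to $H$ or joins $v_i$ to one of $v_{i+1},v_{i+2},v_{i+3}$. There are $(n-1)+(n-2)+(n-3)+(n-4)=4n-10$ such pairs.
\end{proof}

\section{Saturated $k$-simple topological graphs with few edges}
\label{sec:k}

\begin{theorem}\label{thm:k}
For every fixed $k\ge2$,
\[
s_k(n)\le
\begin{cases}
\frac52n+O(1)&\text{if $k$ is even},\\[2pt]
\frac83n+O(1)&\text{if $k\ge5$ is odd},\\[2pt]
\frac72n+O(1)&\text{if $k=3$}.
\end{cases}
\]
\end{theorem}

We arrange almost all vertices in small layers along the cylinder. The edges between consecutive layers spiral around a bounded number of long edges. Near each vertex the edges are coiled, so that a new edge has to spend crossings at both of its ends. Too few then remain for passing two spirals.

\subsection{Coils and forcing blocks}

Let $D$ be a small disk containing a smaller concentric disk, its \emph{core}. Suppose that the edges run from $\partial D$ to the core as disjoint radial arcs. A \emph{turn} of a set $S$ of these edges redraws them in an annulus so that, on their way inward, they make one full counterclockwise revolution in parallel. This adds one crossing to each pair with exactly one member in $S$, and no other crossings. Successive turns use nested annuli, the first being outermost.

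An ordered pair $(e,e')$ is a \emph{$c$-coil} if at least $c$ turns contain exactly one of the two edges, and the first $c$ such turns contain $e'$. Its \emph{gap} is the arc of $\partial D$ that leads counterclockwise from $e$ to $e'$.

\begin{lemma}\label{lem:coil}
Let $(e,e')$ be a $c$-coil. Suppose that $e$ and $e'$ continue outside $D$ to points $p$ and $p'$ of an edge $g$, and that these two arcs, the gap, and $g[p,p']$ bound a disk $T$ outside $D$. Then every curve from the core to a point outside $D\cup T$ has at least $c$ crossings with the union of $g[p,p']$ and the parts of $e$ and $e'$ from the core to $p$ and $p'$.
\end{lemma}

\begin{proof}
Let $r_1,\dots,r_c$ be the first $c$ crossings of $e$ and $e'$ in $D$, from the outside. Between $r_i$ and $r_{i+1}$, the two edges form a closed curve around the core. Moreover, $e'$ starts to turn away from the gap. Therefore $e[r_1,p]\cup g[p,p']\cup e'[p',r_1]$ also winds once around the core. These $c$ closed curves lie in $D\cup T$ and have no arc in common.
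\end{proof}

\begin{lemma}[{\cite[Sect.~2.2]{kprt}}]\label{lem:forcing}
For every $r\ge1$ there are $4^r$ arcs connecting the two boundary circles of an annulus, any two crossing at most $r$ times, such that every curve in the annulus between the two boundary circles crosses one of the arcs at least $r$ times.
\end{lemma}

Such a system of arcs is called an \emph{$r$-forcing block}.

\subsection{The drawings}

We use drawing I for even $k$, drawing II for odd $k\ge5$, and drawing III for $k=3$. They are built from the following parts.

\paragraph{Layers and links.}
There are \emph{layers} $V_1,\dots,V_m$. The layer $V_i$ is either a single vertex at $(i,\frac12)$ or a pair of \emph{twins} at $(i,\frac12\pm\delta)$, for a tiny $\delta>0$. Let $\theta_u$ be the height of a vertex $u$. We join every $u\in V_i$ to every $v\in V_{i+1}$ by the segment from $(i,\theta_u)$ to $(i+1,\theta_v+k)$. This edge is a \emph{forward link} of $u$ and a \emph{backward link} of $v$. The region $i<t<i+1$ is called \emph{cell} $i$.

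\paragraph{Walls.}
We draw $4^k\cdot4^{k-1}$ horizontal \emph{walls} at distinct heights in $(0,0.1)$, for $-2\le t\le m+1$. They are grouped into $4^k$ bundles of $4^{k-1}$ consecutive walls.

On the left, each bundle enters its own small disk. There it passes through a $(k-1)$-forcing block and ends in a common vertex at the center, its \emph{anchor}. On the right, the bundles follow the arcs of a $k$-forcing block on the cylinder, the walls of each bundle staying parallel. Behind this block each wall ends in its own vertex, a \emph{terminal}. Thus two walls have at most $k$ common points.

\paragraph{The hub.}
Drawings II and III have one more vertex $H=(-1,0)$, joined to every vertex $y$ of every layer $V_j$. The \emph{hub edge} $h_y$ goes straight to $(0,\eta_y)$ and continues horizontally up to $t=j-1$. It ends with the segment from $(j-1,1+\eta_y)$ to $(j,\theta_y+k)$. The heights $\eta_y\in(0.1,0.2)$ decrease from layer to layer, and among twins the upper one has the larger value. So $h_y$ crosses each wall once for $t<0$, and $k-1$ times in cell $j-1$.

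Comparing slopes shows that the counterclockwise order around $y$ is as follows: lower forward link, upper forward link, hub edge, backward links (the one from the upper twin first). In the descriptions below, edges that do not exist at $V_1$ or $V_m$ are omitted.

\paragraph{Drawing I ($k$ even).}
All layers consist of twins. Around each $V_i$ with $1<i<m$, take a small square and identify it with $[-4,4]^2$. Two pairs of links enter it from the left, and two pairs leave it to the right. We reconnect them inside the square, keeping each pair side by side.
\begin{itemize}
\item One twin is put at $(0,0)$. Its backward links come straight from $(-4,0)$, and its forward links go straight to $(4,0)$.
\item The other twin is put at $(0,-1)$. Its backward links arrive via $(-4,3)$, $(1,3)$, $(1,-1)$. Its forward links leave via $(-1,-1)$, $(-1,1)$, $(-2,1)$, $(-2,-3)$, $(4,-3)$.
\end{itemize}
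We call this a \emph{clasp}. In it, each backward link of either twin crosses each forward link of the other twin once or twice, and nothing else crosses.

Then each vertex of a layer gets its own tiny disk. From its forward pair and from its backward pair, take the link on the counterclockwise side. These two links make $k-1$ turns. Both pairs become $(k-1)$-coils, with the narrow side as the gap.

\paragraph{Drawing II ($k\ge5$ odd).}
Single vertices and twins alternate. Each layer gets one small disk, whose core contains the layer and is much larger than $\delta$. The upper forward link and all backward links make $k-1$ turns. So the two forward links of the layer form a $(k-1)$-coil. So does $(h_y,b)$, for every vertex $y$ of the layer and every backward link $b$ of $y$.

\paragraph{Drawing III ($k=3$).}
All layers consist of twins. Each vertex of $V_m$ gets one forward edge, which serves as its upper forward link. This edge rises until just below the lowest wall, follows that wall, and ends in its terminal. Each vertex of a layer gets its own tiny disk. Denote its edges in the above counterclockwise order by $f',f,h,b,b'$. We perform the three turns
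\[
\{f,b',f'\},\qquad\{f,b\},\qquad\{f,h\}.
\]
Every pair crosses at most twice. The pair $(f',f)$ is a $2$-coil, and $(h,b)$ is a $1$-coil.

\begin{lemma}
The three drawings are $k$-simple.
\end{lemma}

\begin{proof}
First ignore turns and clasps. A link has $k$ crossings with every wall and with every hub edge that is horizontal in its cell. It shares neither an endpoint nor a disk with these edges. A hub edge has $k$ crossings with every wall and $k-1$ crossings with every hub edge of another layer, and again no disk is shared. The hub edges of twins do not cross. The extra edges of drawing III behave like further members of the lowest bundle.

It remains to consider two links of one cell, or a link and a hub edge whose last segment lies in that cell. Their height difference stays strictly between $-1$ and $1$. So they cross at most once, and not at all if they are adjacent.

The turns of one disk add at most $k-1$ crossings to a pair of edges. Two edges share two disks only in drawing II. In the right one of these disks they are both backward links, and they gain no crossing there. Finally, a clasp adds at most $2\le k$ crossings to non-adjacent links that have no other common point.
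\end{proof}

\subsection{Counting crossings}

Let $\gamma$ be an admissible curve from $x$ to $y$. For an arc $\alpha$, let $|\alpha|$ be the number of its crossings with $\gamma$.

Let $x\in V_i$ with $i<m$. The \emph{legs} $f_1,f_2$ of $x$ are the two forward links that leave the disk containing $x$. They form a $(k-1)$-coil. Put $\varepsilon_s=0$ if $f_s$ is incident to $x$, and $\varepsilon_s=1$ otherwise. The second case occurs only in drawing II, and for at most one leg. We have $|f_s|\le k-1+\varepsilon_s$.

Let $g$ be a wall, or a hub edge that is horizontal in cell $i$. Fix a point $o$ on $g$ with $-1<t\le0$. Let $p_s$ be the first crossing of $f_s$ with $g$, and let $u_s$ be the endpoint of $f_s$ in $V_i$. Put
\[
a_s(g)=|f_s[u_s,p_s]|+|g[o,p_s]| .
\]

\begin{lemma}\label{lem:source}
Let $y$ be a terminal or a vertex of $V_j$ with $j\ge i+2$. Then $a_1(g)+a_2(g)\ge k-1$, and one of the legs satisfies $a_s(g)-\varepsilon_s\ge\lfloor k/2\rfloor$. For each $s$, the curve $\gamma$ crosses $g$ at least $a_s(g)-\varepsilon_s$ times between $o$ and $t=i+1$.
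\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:coil}. The second follows by rounding, since $\varepsilon_1+\varepsilon_2=1$ occurs only for odd $k$. Between their $k$ crossings, $f_s$ and $g$ form $k-1$ barriers around the cylinder, which use no arc counted in $a_s(g)$. So $f_s$ and the stated part of $g$ are together crossed at least $a_s(g)+k-1$ times. At most $k-1+\varepsilon_s$ of these crossings lie on $f_s$.
\end{proof}

\begin{lemma}\label{lem:terminal}
No terminal is a potential neighbor of a vertex of $V_i$ with $i<m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:source}, $\gamma$ crosses every wall to the left of the $k$-forcing block. By Lemma~\ref{lem:forcing}, it crosses some wall $k$ more times inside the block.
\end{proof}

From now on $y\in V_j$, and we consider two cases. In each we select a wall $w$.
\begin{itemize}
\item \emph{Layer case:} $x\in V_i$ with $j\ge i+2$. Here $w$ is the lowest wall.
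\item \emph{Anchor case:} $x$ is an anchor and $j\ge2$. By Lemma~\ref{lem:forcing}, $\gamma$ crosses some wall $w$ of $x$ at least $k-1$ times inside the disk of $x$. Hence it crosses $w$ nowhere else.
\end{itemize}
If there is a hub, we write $h=h_y$ and take for $o$ the crossing of $h$ and $w$ with $t<0$. Let $e$ be $h$ or a backward link of $y$, and let $q_e$ be its last crossing with $w$. Let $n_e$ be the number of crossings of $\gamma$ with $e[q_e,y]$ and with the part of $w$ beyond $q_e$. Lemma~\ref{lem:coil} gives
\begin{equation}\label{eq:target}
n_e+n_{e'}\ge c\qquad\text{for every $c$-coil $(e,e')$ of such edges listed in the construction.}
\end{equation}
We now bound the numbers $n_e$ from above.

In the layer case, we say that a leg $f_s$ \emph{leads to} a backward link $b$ of $y$ if there is a sequence of $j-i$ links, one from each cell, that starts with $f_s$, ends with $b$, and in which consecutive links share an endpoint or cross in a clasp. Every leg leads to some backward link of $y$. In drawing III, every backward link of $y$ is reached from some leg. In drawing I, thanks to the clasps, each leg leads to both backward links.

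\begin{lemma}\label{lem:link}
Let $b$ be a backward link of $y$. In the layer case, $n_b\le k-1-(a_s(w)-\varepsilon_s)$ whenever $f_s$ leads to $b$. In the anchor case, $n_b=0$.
\end{lemma}

\begin{proof}
The links of the sequence contain a curve that crosses $w$ upward $k$ times in each cell. Between consecutive crossings, this curve and $w$ form a barrier around the cylinder. These $k(j-i)-1$ barriers use no arc counted in $a_s(w)$ or $n_b$. Adding up the allowed crossings on $f_s$, the intermediate links, $b$, and $w$, we obtain
\[
a_s(w)+k(j-i)-1+n_b\le(k-1+\varepsilon_s)+k(j-i-2)+(k-1)+k,
\]
which is the first claim.

In the anchor case, take a path of links from $V_1$ that ends with $b$. Its $k(j-1)-1$ barriers can be crossed only on the links. Hence $k(j-1)-1+n_b\le k(j-2)+(k-1)$.
\end{proof}

\begin{lemma}\label{lem:hub}
Suppose that, in the layer case, $\gamma$ crosses each of $h$ and $w$ at least $d$ times between $o$ and $t=i+1$. Then $n_h\le k-2d$. In the anchor case, $n_h=0$.
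\end{lemma}

\begin{proof}
Between their $k$ crossings, $h$ and $w$ form $k-1$ simple closed curves around the cylinder. Each has $x$ on its left side and $y$ on its right side, so each is crossed an odd number of times. In the layer case, the first one contains the $2d$ given crossings, and therefore at least $2d+1$ crossings. Thus
\[
(2d+1)+(k-2)+n_h\le|h|+|w|\le2k-1.
\]
In the anchor case all $k-1$ barriers are crossed on $h$, and no further crossing with $h$ or $w$ is possible.
\end{proof}

\subsection{The potential neighbors}

\begin{lemma}\label{lem:main}
In all three drawings, there is no admissible curve in the layer case or in the anchor case.
\end{lemma}

\begin{proof}
In the anchor case, all numbers $n_e$ vanish by Lemmas~\ref{lem:link} and~\ref{lem:hub}. This contradicts~\eqref{eq:target}. We turn to the layer case.

\medskip\noindent\emph{Drawing I.}
Some leg has $a_s(w)\ge k/2$, and it leads to both backward links $b,b'$ of $y$. By Lemma~\ref{lem:link}, $n_b+n_{b'}\le2(k/2-1)<k-1$. This contradicts~\eqref{eq:target}.

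\medskip\noindent\emph{Drawing II.}
By Lemma~\ref{lem:source}, we may apply Lemma~\ref{lem:hub} with $d=(k-1)/2$, so $n_h\le1$. By Lemmas~\ref{lem:source} and~\ref{lem:link}, some backward link has $n_b\le(k-1)/2$. As $k\ge5$, we get $n_h+n_b<k-1$, which contradicts~\eqref{eq:target}.

\medskip\noindent\emph{Drawing III.}
As before, $n_h\le1$. We claim that $a_1(w),a_2(w)\ge1$. The edges $w$, $h$, and $f_s$ bound a thin triangle with a corner at $o$ and no vertex inside. Its boundary is crossed an even number of times, so $a_s(h)\equiv a_s(w)\pmod2$. Suppose that $a_s(w)=0$. Then the other leg has a value of at least $2$ for $w$. Also, $a_s(h)$ is even, so one of $a_1(h),a_2(h)$ is at least $2$. By Lemma~\ref{lem:source}, we can apply Lemma~\ref{lem:hub} with $d=2$ and obtain $n_h<0$. This proves the claim. Lemma~\ref{lem:link} now gives $n_b,n_{b'}\le1$.

Let $f$ be the upper forward link of $y$, and let $r$ be its first common point with $w$. For $e\in\{h,b,b'\}$, consider the arc $e[y,q_e]\cup w[q_e,r]$, and separate the three copies of $w$ slightly. Together with $f[y,r]$, these are four arcs from $y$ to $r$ that cross only in the disk of $y$. We denote them again by $h,b,b',f$. The curve $\gamma$ crosses them at most $1,1,1,2$ times, respectively. It starts in the face that lies between $f$ and $h$ outside the disk.

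We label the faces of these four arcs, moving inward through the three turns. Each row below lists the arcs counterclockwise, with the label of the following face in brackets.
\[
\begin{array}{l|l|llll}
&\text{after the crossings}&\\\hline
\text{outside}&&h\,[1]&b\,[2]&b'\,[1]&f\,[0]\\\hline
\text{turn 1}&fh&f\,[1]&b\,[2]&b'\,[1]&h\,[2]\\
&fb,\ b'h&b\,[3]&f\,[2]&h\,[3]&b'\,[2]\\
&b'b&h\,[3]&b\,[4]&b'\,[3]&f\,[2]\\\hline
\text{turn 2}&fh,\ bb'&f\,[3]&b'\,[4]&b\,[3]&h\,[4]\\
&fb',\ bh&h\,[5]&b\,[4]&b'\,[5]&f\,[4]\\\hline
\text{turn 3}&hb&b\,[5]&h\,[4]&b'\,[5]&f\,[4]\\
&hb',\ fb&f\,[5]&b'\,[6]&h\,[5]&b\,[6]\\
&fb'&h\,[5]&b\,[6]&b'\,[7]&f\,[6]
\end{array}
\]
Adjacent faces have labels that differ by $1$. The curve $\gamma$ starts at label $0$, has at most five crossings, and ends in a face of the last row. So it ends in the face $F$ between $h$ and $b$, and it crosses each of $h$ and $b$ exactly once.

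However, we can also reach $F$ from $x$ by crossing $h$ outside the disk and then following $h$ inward, which crosses $b$ twice. Since $h\cup b$ is a closed curve, every curve from $x$ to $F$ crosses it an odd number of times. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Take as many layers as $n$ allows. Place the remaining vertex, if there is one, behind the $k$-forcing block, and count it as a terminal; the proof of Lemma~\ref{lem:terminal} still applies. Now saturate the drawing. By Lemmas~\ref{lem:terminal} and~\ref{lem:main}, every edge
\begin{itemize}
\item lies within a layer or between consecutive layers, or
\item is incident to the hub, or
\item joins two of the $O(1)$ anchors, terminals, and vertices of $V_1\cup V_m$.
\end{itemize}
Apart from the last type, drawing I has at most $1+4$ edges for every $2$ vertices. Drawing II has at most $1+4+3$ edges for every $3$ vertices, and drawing III has at most $1+4+2$ edges for every $2$ vertices.
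\end{proof}

\section{Local saturation}
\label{sec:local}

\subsection{Simple drawings}

In a simple topological graph with at least four vertices, a vertex of degree at most two can always be joined to a further vertex~\cite{kprt}. A vertex of degree four need not have this property~\cite{hirs}; the vertex $v_1$ in a saturation of our graph $G$ is another example. We settle the remaining case.

\begin{theorem}\label{thm:degree}
In a simple topological graph with $n\ge5$ vertices, every vertex of degree at most three has an admissible curve to a non-adjacent vertex. Consequently, $s_1(n)\ge2n$.
\end{theorem}

We work on the sphere. Let $x$ have exactly three neighbors $a,b,c$. We call $xa,xb,xc$ the \emph{legs}, and denote the nonempty set of the remaining vertices by $Z$. To \emph{follow} an edge means to run closely alongside it. The main tool finds an admissible curve in a region that edges can enter only across two other edges.

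\begin{lemma}\label{lem:wedge}
Let $\Delta$ be a closed disk bounded by three consecutive arcs $\sigma,\alpha,\beta$, where $x\in\sigma$, the arc $\alpha$ is part of an edge $e$, and $\beta$ is part of another edge $f$ that is not a leg. Suppose that no edge enters the interior of $\Delta$ at a point of $\sigma$, and that no leg other than $e$ meets the interior. If the interior contains a vertex of $Z$, then $\Delta$ contains an admissible curve from $x$ to such a vertex.
\end{lemma}

\begin{proof}
We use induction on the number of edges that meet the interior. All vertices in the interior belong to $Z$, except possibly an endpoint of $e$.

Suppose first that no edge crosses $\alpha$ between its ends. If $f$ continues into the interior at the corner $\alpha\cap\beta$, then it ends there, and we follow $\sigma$, $\alpha$, and $f$. Otherwise neither $e$ nor $f$ enters the interior, and every edge that does enter meets $\partial\Delta$ at most once. Walk from $x$ towards an interior vertex until the first point of the drawing is met. If this point lies on an edge, follow the edge to an endpoint without leaving $\Delta$. In both cases the curve is admissible.

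Now let $g$ be the first edge that crosses $\alpha$, counted from $\sigma$. If $g$ ends in the interior after this crossing, we follow $\sigma$, $\alpha$, and $g$. Otherwise $g$ leaves across $\beta$. It cannot meet $e$ or $f$ again, so $g\cap\Delta$ is a single chord. Let $\Delta'$ be the side of this chord that contains $\sigma$. It is bounded by parts of $g$ and $f$ and by an extension of $\sigma$ along $\alpha$. No leg meets its interior, because $e$ cannot cross $g$ again. If $\Delta'$ has a vertex in its interior, we apply induction to $\Delta'$.

If it has none, we delete $g$ and apply induction to $\Delta$. Among the curves in $\Delta$ from $x$ to an interior vertex of $Z$ that are admissible in the absence of $g$, choose one, $\gamma$, with the fewest crossings with $g$. Suppose that there are at least two. Then an arc of $\gamma$ in $\Delta'$ and an arc $g'$ of $g$ bound a region without vertices. Every edge that crosses $g'$ must leave this region across the arc of $\gamma$. So we can reroute $\gamma$ along the other side of $g'$ without increasing its number of crossings with any edge. This contradicts the choice of $\gamma$. Hence $\gamma$ crosses $g$ at most once. Neither end of $\gamma$ is an endpoint of $g$, so $\gamma$ is admissible.
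\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By the quoted result we may assume that $x$ has degree three. Suppose that there is no admissible curve from $x$ to $Z$.

\medskip\noindent\emph{Step 1: If a leg $xa$ is crossed, then its first crossing, seen from $x$, is with the edge $bc$.}

Let the first crossing be $p$, with an edge $f$. In both directions from $p$, the edge $f$ meets another leg, since otherwise we could follow $xa$ and $f$ to a vertex of $Z$. So $f$ meets $xb$ in a point $q$ on one side of $p$, and $xc$ in a point $r$ on the other side. It has no further points on legs.

The three paths $xa[x,p]$, $xb[x,q]\cup f[q,p]$, and $xc[x,r]\cup f[r,p]$ cut the sphere into three disks. Let $\Delta_b$ be the disk between the first two paths, and $\Delta_c$ the disk between the first and the third. The rest of $xa$ lies in the third disk. Lemma~\ref{lem:wedge} therefore applies to $\Delta_b$, with $\sigma=xa[x,p]$ and $e=xb$, and shows that its interior contains no vertex of $Z$.

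In particular, $f$ does not continue into $\Delta_b$ at $q$, and so neither does $xb$. Thus the interior of $\Delta_b$ contains no vertex at all. Consequently, every edge that crosses $xb$ before $q$ also crosses $f[p,q]$.

If $q\ne b$, we follow $xb$ to $q$, and then the part of $f$ beyond $q$ to its endpoint $z\in Z$. The edges crossed along $xb$ have already met $f$, so they are not crossed again and are not incident to $z$. This curve would be admissible. Hence $q=b$, and in the same way $r=c$.

\medskip\noindent\emph{Step 2: No edge incident to $Z$ crosses a leg.}

Suppose that some leg is crossed, say $xa$, and keep the notation of Step~1. If $xb$ were crossed, it would be crossed by $ac$, and $ac$ would have to cross $bc$. So $xb$ is uncrossed, and so is $xc$. Since $\Delta_b$ and $\Delta_c$ contain no interior vertices, $bc$ is crossed only by $xa$. An edge $g$ that forms the second crossing on $xa$ would have an endpoint in $Z$. Following $xa$ and then $g$ would give an admissible curve. So $p$ is the only crossing on the legs.

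\medskip\noindent\emph{Step 3: Conclusion.}

Let $K$ be the drawing induced by $x,a,b,c$, and let $X$ be the union of $Z$ and all edges incident to $Z$. If a face of $K$ incident to $x$ contains a point of $X$, we walk inside this face to the first point of $X$. From there we follow an edge to its endpoint in $Z$, if necessary. By Step~2 this curve is admissible.

Otherwise the faces of $K$ at $x$ are disjoint from $X$, and some other face $F$ contains a vertex of $Z$. Either $K$ is a plane $K_4$ and $F$ is the triangle $abc$, or $K$ has the crossing $p$ and $F$ is one of the triangles $apb$ and $apc$. In both cases $F$ borders the edge $bc$, and one side of $bc$ consists entirely of faces at $x$. Hence no edge incident to $Z$ crosses $bc$. We cross $bc$ into $F$ and continue as before. This again gives an admissible curve, a contradiction.
\end{proof}

\subsection{$k$-simple drawings}

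For $k=2$, the constructions in~\cite{hirs} give saturated graphs in which one vertex in sixteen has degree~$12$. In any saturation of drawing I, all but $O(1)$ vertices have degree at most five, and this holds for every even $k$. Our proof of Theorem~\ref{thm:degree} uses simplicity throughout, and for $k\ge2$ the best lower bound remains $s_k(n)\ge n$.

Since vertices of degree four exist, a lower bound on $s_1(n)$ above $2n$ cannot come from the minimum degree alone. We leave open whether $s_1(n)=4n-10$ for all $n\ge5$.

\end{document}
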